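\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\IW}{{}^IW}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\pos}{pos}
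\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fd}{F-depth}

\title[Cohen--Macaulayness up to Frobenius]{Cohen--Macaulayness up to Frobenius in the Ekedahl--Oort stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normalization of the closure of an Ekedahl--Oort stratum of dimension $n$, in a Shimura variety of abelian type, is $F$-nilpotent when $p\geq n+2$. In particular, its perfection is Cohen--Macaulay. In the same range, we compute the depth of the perfection and the local cohomological dimension of every closed union of strata at every point, by a Hochster-type formula in the Bruhat order. Passing to the perfection is necessary: we exhibit normal stratum closures whose Cohen--Macaulayness depends on $p$, and one with no finite Cohen--Macaulay cover.
\end{abstract}

\maketitle

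\renewcommand{\thesubsection}{I.\arabic{subsection}}
\section*{Introduction}

\subsection{Motivation}
Let $S$ be the geometric special fiber of an abelian type Shimura variety at a prime $p$ of good reduction. Its Ekedahl--Oort (EO) strata $S_y$ are indexed by a subset $\IW$ of a Weyl group $W$, and $\dim S_y=\ell(y)$. Their closures resemble Schubert varieties, which are normal and Cohen--Macaulay with rational singularities. One would like to know how much of this remains true for $\overline S_y$.

Koskivirta, La Porta and Reppen \cite{KLR} proved that $\overline S_y$ is normal and Cohen--Macaulay on any open union of strata to which the canonical torsor of $S_y$ extends zip-theoretically. They also characterized regularity in codimension one, and Koskivirta and La Porta \cite{KL} made that characterization algorithmic. Koskivirta \cite{Ko} described the normalization by a Stein factorization. These results leave open the depth of a general closure, and of its normalization, beyond codimension one.

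We solve this problem up to Frobenius, for $p$ at least the dimension plus two. The \emph{$F$-depth} of a local ring $(A,\fm)$ of a variety is the least $i$ such that Frobenius is not nilpotent on $H^i_\fm(A)$. Equivalently, it is the least $i$ with $H^i_\fm(A_{\rm perf})\neq0$. We say that the perfection is \emph{Cohen--Macaulay} if $\Fd A=\dim A$. The ring is \emph{$F$-nilpotent} if, in addition, Frobenius is nilpotent on the tight closure of zero in $H^{\dim A}_\fm(A)$. This is $F$-rationality up to Frobenius: a ring is $F$-rational exactly when it is $F$-nilpotent and $F$-injective \cite{ST}.

\subsection{A heuristic: descent from the flag space}
Closures of strata in the flag space over $S$ have the singularities of Schubert varieties. The criterion of \cite{KLR} applies when the projection from a suitable flag stratum closure is an isomorphism. In general the fibers include Deligne--Lusztig varieties, whose coherent cohomology can destroy the Cohen--Macaulay property.

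Up to Frobenius, coherent cohomology is controlled by \'etale cohomology with coefficients in $\FF_p$. Since $R\Gamma_c(\Aff^1,\FF_p)=0$, most cells in the fibers become invisible, and one may hope that the good properties of Schubert varieties descend. This is not formal, because Grauert--Riemenschneider vanishing fails in general even up to Frobenius \cite{BBK}.

\subsection{Main results for Shimura varieties}
Theorems A and B are deduced from statements on the stack of $G$-zips which allow arbitrary cocharacters.

\begin{theoremintro}[Theorem \ref{thm-A}]
If $p\geq\ell(y)+2$, the normalization of $\overline S_y$ is $F$-nilpotent. In particular, its perfection is Cohen--Macaulay. For arbitrary $p$, this holds above all strata of codimension at most $p-2$ in $\overline S_y$.
\end{theoremintro}

Before normalization, the depth also reflects the way in which the branches meet. Write $\preccurlyeq$ for the closure order on $\IW$, and $I_y$ for the type of the canonical parabolic of $y$. Frobenius twisted by $y$ permutes $I_y$; we call a subset of $I_y$ \emph{stable} if it is preserved. An elementary algorithm (Lemma \ref{lem-moves}) attaches to each $w\in W$ an element $y(w)\in\IW$ and a stable subset $K(w)\subseteq I_{y(w)}$.

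Let $\Lambda\subseteq\IW$ be closed downwards for $\preccurlyeq$. For $y\in\Lambda$ and $K\subseteq I_y$ stable, put
\begin{align*}
\Sigma_y&=\{w\in W\mid y(w)\in\Lambda,\ y\preccurlyeq y(w)\},\\
\Sigma_{y,K}&=\Sigma_y\setminus\{w\mid y(w)=y,\ K(w)\subseteq K\}.
\end{align*}
We view these sets as simplicial complexes, whose simplices are the chains for the Bruhat order.

\begin{theoremintro}[Theorem \ref{thm-B}]
Let $Z=\bigcup_{y\in\Lambda}S_y$ and assume $p\geq\dim Z+2$. For $x\in\Lambda$ and any closed point $s\in S_x$,
\[
\Fd\cO_{Z,s}=\min\bigl\{\ell(y)+j\ \big|\ H^j(\Sigma_y,\Sigma_{y,K};\FF_p)\neq0\bigr\},
\]
where $y\succcurlyeq x$ runs through $\Lambda$ and $K$ through the stable subsets of $I_y$.
\end{theoremintro}

This gives a necessary and sufficient condition, in terms of the Weyl group, for the perfection of any closed union of strata to be Cohen--Macaulay at any given point. For Hilbert modular varieties, where $Z$ is locally a union of coordinate subspaces, it reduces to the criterion of Reisner \cite{Re} and the depth formula of Hochster.

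The last theorem shows that Frobenius cannot be removed from Theorem A, even at the price of a finite cover.

\begin{theoremintro}[\S\ref{sec-unitary}]\leavevmode
\begin{enumerate}
\item Let $S$ be unitary of signature $(n,n)$, with $n\geq3$ and $p$ split. There is an element $y$, independent of $p$, such that $\overline S_y$ is always normal, and is Cohen--Macaulay if and only if $p\leq n$.
\item Let $S$ be unitary of signature $(3,2)$, with $p$ inert. There is a normal three-dimensional $\overline S_y$ which admits no finite surjection from a Cohen--Macaulay scheme.
\end{enumerate}
\end{theoremintro}

We do not determine the normal or Cohen--Macaulay locus of the scheme $\overline S_y$ itself. We also do not know whether the bounds on $p$ in Theorems A and B are necessary.

\subsection{Method}
We translate both theorems into statements on perverse $\FF_p$-sheaves, using the dictionary of \cite{EK,BBLSZ}. Such sheaves were applied to Schubert varieties in \cite{Ca,CL}. The proof has two parts.

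First, we resolve the constant sheaf on $Z$ by direct images from closures of flag strata. This works for every $p$. It uses the reduction method of Deligne--Lusztig \cite{DL}, in the form suggested by the work of He \cite{He} and He--Nie \cite{HN} on partial conjugation and $0$-Hecke algebras. For the mod $p$ cohomology of Deligne--Lusztig varieties of $\GL_n$, see also Wang \cite{Wa}.

Second, we test the perversity of these direct images on transversal slices. A slice is contracted by a cocharacter, analogous to the weights of the Hasse invariants of \cite{GK}. Since the stabilizers of $G$-zips are not reduced, we take as slice a stack with finite unipotent inertia. The computation then reduces to the cohomology of finite flat groupoids over affine spaces. We degenerate these to $\alpha_p^r$ and show that Frobenius kills the relevant cohomology in low degrees (Proposition \ref{prop-vanishing}). This is the main step, and the source of the bound on $p$.

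\subsection{Auxiliary results and applications}
Keep the bounds on $p$ of Theorems A and B.
\begin{enumerate}
\item Wherever $\overline S_y$ is geometrically unibranch, for instance normal, its perfection is Cohen--Macaulay. Wherever it is normal and $F$-injective, it is $F$-rational, hence Cohen--Macaulay.
\item By (P3) below, the largest $i$ with $\mathcal H^i_Z(\cO_S)_s\neq0$ equals $\dim S-\Fd\cO_{Z,s}$. So Theorem B computes the local cohomological dimension. This bounds from below the number of equations, such as Hasse invariants, needed to cut out $Z$ as a set. See \S\ref{sec-symplectic} for an example.
\item The stratum $S_{y(w)}$ is the generic stratum in the image of the flag stratum of $w$ (Proposition \ref{prop-image}). The problem of computing it for all $w$ is raised in the introduction of \cite{KL}. Lemma \ref{lem-moves} solves it for every $p$.
\end{enumerate}

\subsection{Outline}
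Section \ref{sec-example} illustrates the role of Frobenius on one cone, and \S\ref{sec-review} collects the results that we quote. The resolution is built in \S\ref{sec-flag}, and the vanishing result is proved in \S\ref{sec-twisted}. We deduce Theorems A and B in \S\ref{sec-sing}, and prove Theorem C in \S\ref{sec-groups}.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{N.\arabic{subsection}}
\section*{Notation}

\subsection{Sheaves}
Schemes are separated and of finite type over $k=\overline\FF_p$. Sheaves are \'etale sheaves of $\FF_p$-vector spaces. We write $\FF_Y$ for the constant sheaf on $Y$, extended by zero, and $R\Gamma_c(Y)=R\Gamma_c(Y,\FF_Y)$. The Artin--Schreier sequence gives
\[
R\Gamma_c(\PP^1)=\FF_p,\qquad R\Gamma_c(\Gm)=\FF_p[-1],\qquad R\Gamma_c(\Aff^n)=0\quad(n>0).
\]
For a complex $C$, let $\inf C$ be the least $j$ with $H^j(C)\neq0$. Frobenius actions are denoted by $\Fr$.

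\subsection{Group theory}
We follow the conventions of \cite{KLR}. For a Borel pair $(B,T)$ of $G$, the roots of $B$ are the negative roots $\Phi^-$, and $\Delta\subseteq\Phi^+$ is the set of simple roots. We identify simple roots with simple reflections. The sets $\IW$ and $W^J$ consist of the minimal representatives of $W_I\backslash W$ and $W/W_J$. For a simple reflection $s$, put $u*s=\max(u,us)$. We write $\pos$ for relative position on $G/B$, and $C_w\subseteq X_w$ for the Schubert cell and variety.

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{A simple example}\label{sec-example}

Let $n\geq3$, and let $Y\subseteq\PP^{n-1}\times\PP^{n-1}$ be the smooth hypersurface $\sum a_i^pb_i=0$. Such Frobenius-twisted incidence varieties are a classical source of pathologies; compare \cite{LR}. Let $A$ be the homogeneous coordinate ring of $Y$ in the Segre embedding. We will see in \S\ref{sec-unitary} that it describes the closure of an EO-stratum.

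\begin{proposition}\label{prop-example}
The ring $A$ is normal. It is Cohen--Macaulay if and only if $p\leq n$. For every $p$, its $F$-depth at the vertex is $\dim A=2n-2$.
\end{proposition}

\begin{proof}
Consider the sequences $0\to\cO(j-p,j-1)\to\cO(j,j)\to\cO_Y(j)\to0$. Line bundles on $\PP^{n-1}\times\PP^{n-1}$ have no $H^1$, so $Y$ is projectively normal. For $0<i<2n-3$, we get
\[
H^{i+1}_\fm(A)_j=H^i(Y,\cO_Y(j))=H^{i+1}(\cO(j-p,j-1)).
\]
This is nonzero exactly when $i=n-2$ and $1\leq j\leq p-n$. Frobenius multiplies $j$ by $p$, so it kills these groups.
\end{proof}

\section{Review of \texorpdfstring{$G$}{G}-zips and perverse sheaves}\label{sec-review}

\subsection{The stack of \texorpdfstring{$G$}{G}-zips}\label{ssec-zips}
Our references are \cite{PWZ} and \cite[\S2]{KLR}. Let $G$ be a connected reductive $\FF_p$-group with Frobenius $\varphi$ and a rational Borel pair $(B,T)$. We write $G$ also for $G_k$. Let $\mu$ be a non-central dominant cocharacter of $T$, with centralizer $L$ and parabolic $P=LB$ of type $I$. Set
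\[
d=\dim G/P,\qquad m=\max_{\alpha\in\Phi}\langle\alpha,\mu\rangle,\qquad n_0=\lfloor (p-2)/m^2\rfloor.
\]

We translate the usual presentation by the frame element $z$, so that both parabolics are standard. Thus put $\psi=\operatorname{int}(\dot z^{-1})\circ\varphi$. It induces an automorphism of finite order of the root datum, again denoted $\psi$, and $J=\psi(I)\subseteq\Delta$. Let $Q$ be the standard parabolic of type $J$, with Levi subgroup $M=\psi(L)$ and unipotent radical $U_Q$. Let
\[
E=\{(a,b)\in P\times Q\mid\psi(\bar a)=\bar b\},
\]
where bars denote Levi projections. It acts on $G$ by $(a,b)g=agb^{-1}$, and $\cX=[E\backslash G]$ is the stack of $G$-zips. The orbits $G_y=E\dot y$ are parametrized by $y\in\IW$, and also by $y\in W^J$. In both cases $\dim G_y=\dim P+\ell(y)$. Write $\cX_y=[E\backslash G_y]$, and let $\cX_{\succcurlyeq y}$ be the smallest open substack containing it.

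For a Shimura variety of abelian type we have $m=1$ and $\dim S=d$. The EO-strata are the preimages of the $\cX_y$ under a smooth surjection $\zeta\colon S\to\cX$, where $G$ may be taken adjoint; see the introductions of \cite{KLR,KL}.

For $y\in\IW$, put $\phi_y=y\psi$. The set $I_y$ is the largest $\phi_y$-stable subset of $I$. On the corresponding Levi subgroup $L_y$, the map $\operatorname{int}(\dot y)\circ\psi$ is a Frobenius endomorphism, also denoted $\phi_y$. Its finite group of fixed points $\Gamma_y$ stabilizes $\dot y$, via $l\mapsto(l,\psi(l))$. A stable subset $K\subseteq I_y$ defines a standard parabolic subgroup $\Gamma_{y,K}\subseteq\Gamma_y$. Put $D_y=P_{I_y}\dot yP_{\psi(I_y)}$. Then \cite[Propositions 2.5 and 2.18]{KLR} give
\begin{equation}\label{eq-canonical}
D_y\subseteq G_y,\qquad\{l\in L\mid l^{-1}\dot y\psi(l)\in\overline{D_y}\}=L\cap P_{I_y}.
\end{equation}

\subsection{Flag space}
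The map $\psi$ induces a universal homeomorphism $P/B\to Q/B$. Consider the $E$-equivariant projection $\pi\colon G\times P/B\to G$, and for $w\in W$ put
\[
F_w=\{(g,b)\in G\times P/B\mid\pos(b,g\psi(b))=w\}.
\]
The closure $\overline F_w=\bigcup_{u\leq w}F_u$ is a bundle over $P/B$ with fiber $\overline{BwB}$. It is therefore normal and irreducible.

\subsection{Perverse \texorpdfstring{$\FF_p$}{Fp}-sheaves}
Gabber \cite{Ga} constructed the middle perverse $t$-structure on $D^b_c(Y,\FF_p)$. We use the following results.
\begin{itemize}
\item[(P1)] If $f$ is affine, then $Rf_!$ is $t$-exact \cite[Theorem 1.1]{BBLSZ}.
\item[(P2)] If $f$ is smooth of relative dimension $r$, then $f^*[r]$ is $t$-exact and commutes with intermediate extension \cite[\S2]{Ca}, \cite{St}.
\item[(P3)] Let $Y$ be closed in a smooth scheme $Y'$ of dimension $n$. Under the Riemann--Hilbert correspondence of \cite{EK}, $\pH^i(\FF_Y)$ corresponds to $\mathcal H^{n-i}_Y(\cO_{Y'})$. The latter vanishes at a closed point $s$ if and only if Frobenius is nilpotent on $H^i_\fm(\cO_{Y,s})$ \cite[Theorem 1.1]{Ly}.
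\item[(P4)] An integral scheme $Y$ is $F$-nilpotent if and only if $\FF_Y[\dim Y]$ is a simple perverse sheaf, that is, the intermediate extension of its restriction to a smooth dense open subset \cite{BBLSZ}, \cite[\S2]{CL}.
\end{itemize}
If $i$ is the inclusion of a Cartier divisor, then (P1), applied to the complement, gives $i^*\pD^{\geq0}\subseteq\pD^{\geq-1}$. Together with (P2), this shows:
\begin{itemize}
\item[(P5)] If $f$ is a local complete intersection morphism of virtual relative dimension $r$, then $f^*\pD^{\geq0}\subseteq\pD^{\geq r}$.
\end{itemize}

By (P2), the $t$-structure and intermediate extensions descend to $\cX$. We normalize the $t$-structure so that $\FF_\cX[d]$ is perverse; then $\zeta^*$ is $t$-exact. For $\cK\in D^b_c(\cX,\FF_p)$, put
\[
\delta_y(\cK)=\sup\{n\mid\cK|_{\cX_{\succcurlyeq y}}\in\pD^{\geq n}\}.
\]
Supports of perverse sheaves on $\cX$ are closed unions of strata. So if $\cZ\subseteq\cX$ is closed and $Z=\zeta^{-1}(\cZ)$, then (P3) gives
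\begin{equation}\label{eq-depth}
\Fd\cO_{Z,s}=\delta_y(\FF_\cZ)\qquad\text{for closed points }s\in S_y\subseteq Z.
\end{equation}

\subsection{Compact supports on stacks}\label{ssec-stacks}
Suppose that a stack $\cY$ admits a finite surjection $Y_0\to\cY$ from a scheme, with \v Cech nerve $Y_\bullet$. All maps in $Y_\bullet$ are finite, so we may define
\[
R\Gamma_c(\cY,\cK)=\operatorname{Tot}R\Gamma_c(Y_\bullet,\cK).
\]
Finite surjections satisfy cohomological descent, so this does not depend on $Y_0$. The excision triangle and proper base change hold termwise, hence for $\cY$. In particular, suppose that $\cY$ maps to a scheme and that $H^j_c$ of every closed fiber vanishes for $j\leq n$. Then $H^j_c(\cY)=0$ for $j\leq n$, by the Leray spectral sequence.

\section{Images of flag strata}\label{sec-flag}

In this section $p$ is arbitrary.

\subsection{The generic stratum}
A \emph{move} replaces $su$ by $u*\psi(s)$, where $s\in I$ and $su>u$. The next lemma is a $0$-Hecke form of a result of He \cite{He}.

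\begin{lemma}\label{lem-moves}
Every $w\in W$ can be transformed by moves into an element $uy$, with $y\in\IW$ and $u\in W_{I_y}$.
\end{lemma}

\begin{proof}
Write $w=s_1\cdots s_ry$, with $s_i\in I$, $y\in\IW$ and $\ell(w)=r+\ell(y)$. We argue by induction on $(\ell(w),r)$. One move gives $w'=(s_2\cdots s_ry)*\psi(s_1)$. We may assume $\ell(w')=\ell(w)$, so that $y\psi(s_1)>y$. By Deodhar's lemma, either $y\psi(s_1)\in\IW$, or $y\psi(s_1)=s'y$ with $s'=\phi_y(s_1)\in I$. In the first case $r$ drops. In the second we repeat the step with $w'=s_2\cdots s_rs'y$. If the second case occurs indefinitely, then all iterates of the $s_i$ under $\phi_y$ lie in $I$. This means that $s_i\in I_y$ for all $i$.
\end{proof}

With this notation, set $y(w)=y$, and let $K(w)$ be the smallest stable subset of $I_y$ containing the support of $u$. Part (2) below shows that both are independent of the moves chosen.

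\begin{proposition}\label{prop-image}
Let $w\in W$ and $y=y(w)$.
\begin{enumerate}
\item The complex $R\pi_!\FF_{F_w}$ has zero stalks outside $G_y$.
\item We have $\pi(\overline F_w)=\overline G_y$. The $\Gamma_y$-set of connected components of the fiber of $\overline F_w$ over $\dot y$ is $\Gamma_y/\Gamma_{y,K(w)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check invariance under a move. Put $s'=\psi(s)$ and
\begin{align*}
Y&=\{(g,b,b')\mid\pos(b,b')=s,\ \pos(b',g\psi(b))=u\},\\
Y'&=\{(g,b',b'')\mid\pos(b',b'')=u,\ \pos(b'',g\psi(b'))=s'\},
\end{align*}
where $b,b'\in P/B$ and $b''\in G/B$. Forgetting $b'$ identifies $Y$ with $F_{su}$. Setting $b''=g\psi(b)$ gives a universal homeomorphism $Y\to Y'$.

Now forget $b''$. If $us'>u$, this identifies $Y'$ with $F_{us'}$. Otherwise $Y'$ is the union of an $\Aff^1$-bundle over $F_{us'}$ and the complement of two disjoint sections in a $\PP^1$-bundle over $F_u$. In both cases, the complexes in (1) for $su$ and $u*s'$ agree up to shift.

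Replace the equalities defining $Y$ and $Y'$ by $\leq$. The two forgetful maps become proper surjections onto $\overline F_{su}$ and $\overline F_{u*s'}$, whose fibers are points or lines. So (2) is invariant too.

We may thus assume $w=uy$ with $u\in W_{I_y}$. Then $BwB\subseteq D_y$, so $\pi(F_w)=G_y$ by \eqref{eq-canonical}. By \eqref{eq-canonical} again, the fiber of $\overline F_w$ over $\dot y$ is
\[
\{lB\mid l\in L_y,\ l^{-1}\phi_y(l)\in\overline{BuB}\}.
\]
This closed Deligne--Lusztig variety is a disjoint union, indexed by $\Gamma_y/\Gamma_{y,K(w)}$, of closed Deligne--Lusztig varieties for the Levi subgroup of type $K(w)$. These are irreducible by \cite{BR}, since $u$ lies in no proper stable standard parabolic subgroup of $W_{K(w)}$.
\end{proof}

In particular, $w\leq w'$ implies $y(w)\preccurlyeq y(w')$.

\subsection{Higher direct images}

\begin{proposition}\label{prop-acyclic}
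For all $w\in W$ and $i>0$, we have $R^i\pi_*\FF_{\overline F_w}=0$.
\end{proposition}

\begin{proof}
Let $y\in\IW$ be arbitrary. It suffices to show that the intersection of the fiber over $\dot y$ with each cell $C_v$, $v\in W_I$, has $R\Gamma_c$ concentrated in degree $0$.

Write points of $C_v$ as $l\dot vB$, where $l$ lies in the group $U^v\subseteq L$ with roots $\Phi^-\cap v\Phi^+$. As $y^{-1}\Phi_I^-\subseteq\Phi^-$, we have a map
\[
\theta\colon U^v\to C_{\psi(v)},\qquad\theta(l)=(\dot y^{-1}l^{-1}\dot y)\,\psi(l\dot v)B.
\]
The intersection in question is $\theta^{-1}(D)$, where $D=C_{\psi(v)}\cap\dot y^{-1}\dot vX_w$.

A Bott--Samelson resolution $q$ of $\dot y^{-1}\dot vX_w$ is a composite of proper maps whose fibers are points or lines. Hence $R\Gamma_c(D)=R\Gamma_c(q^{-1}D)$. Now $q^{-1}D$ is a union of Bia\l ynicki-Birula cells for a regular antidominant cocharacter. These are affine spaces \cite{BB}, so $R\Gamma_c(D)$ is concentrated in degree $0$.

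We claim that $\theta$ is a composite of torsors under finite subgroup schemes of vector groups. For such a torsor, the direct image of the constant sheaf is an iterated extension of constant sheaves. So the claim finishes the proof.

In root coordinates, the $\psi(\alpha)$-coordinate of $\theta(l)$ is $l_\alpha^p+f_\alpha$. By $T$-equivariance of the action of $B$ on $C_{\psi(v)}$, each monomial $\prod l_\beta^p\prod l_\gamma$ of $f_\alpha$ contains at least one factor $l_\gamma$ and satisfies $\psi(\alpha)=\sum\psi(\beta)+\sum y^{-1}\gamma$. Negative roots whose sum lies in $\Phi_J$ all lie in $\Phi_J$. Therefore
\begin{equation}\label{eq-sum}
\alpha=\sum\beta+\sum\phi_y^{-1}\gamma,\qquad\text{with all summands in }\Phi_I^-.
\end{equation}
For $\alpha\in\Phi_I^-$, let $\iota(\alpha)\leq\infty$ be the least $i$ with $\phi_y^{-i}\alpha\notin\Phi_I$. Iterating the last argument shows that each summand in \eqref{eq-sum} has $\iota\geq\iota(\alpha)$.

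Define the size of $\alpha$ to be the height of $-\alpha$ if $\iota(\alpha)<\infty$, and the average of this height over the $\phi_y$-orbit otherwise. Group the variables into blocks, ordered by decreasing $\iota$ and then by increasing size. By \eqref{eq-sum}, $f_\alpha$ involves only earlier blocks, except possibly for a linear term in $l_{\phi_y\alpha}$ when $\iota(\alpha)=\infty$. On each block, $\theta$ is thus the sum of Frobenius, a linear map, and a function of the earlier blocks. The sum of the first two is an isogeny of vector groups. This proves the claim.
\end{proof}

\subsection{A resolution of the constant sheaf}
Put $\cK_w=\pi_*\FF_{\overline F_w}$, viewed as a sheaf on $\cX$. Let $\cZ=\bigcup_{y\in\Lambda}\cX_y$ be closed, and put $\Sigma=\{w\mid y(w)\in\Lambda\}$.

\begin{proposition}\label{prop-resolution}
There is an exact sequence
\[
0\to\FF_\cZ\to\bigoplus_{v_0}\cK_{v_0}\to\bigoplus_{v_0<v_1}\cK_{v_0}\to\bigoplus_{v_0<v_1<v_2}\cK_{v_0}\to\cdots,
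\]
where the sums run over chains in $\Sigma$, and the maps are alternating sums of restrictions.
\end{proposition}

\begin{proof}
The set $F_\Sigma=\bigcup_{w\in\Sigma}F_w$ is closed and lies over $\cZ$. By Proposition \ref{prop-image}(1), the remaining flag strata contribute nothing to the stalks of $R\pi_*\FF_{G\times P/B}=\FF_G$ over $\cZ$. Hence $R\pi_*\FF_{F_\Sigma}=\FF_\cZ$.

The complex with terms $\bigoplus_{v_0<\dots<v_n}\FF_{\overline F_{v_0}}$ resolves $\FF_{F_\Sigma}$. Indeed, its stalk on $F_u$ is the cochain complex of the cone $\{v\in\Sigma\mid v\geq u\}$. Now apply $R\pi_*$ and Proposition \ref{prop-acyclic}.
\end{proof}

\section{Twisted quotients}\label{sec-twisted}

In this section and in \S\S\ref{ssec-slices}--\ref{ssec-flagvan}, we assume $n_0\geq1$. In particular $p>m+1$.

\subsection{A contracting cocharacter}
Fix $y\in\IW$. Let $\tilde y\in W^J$ parametrize the same orbit, and let $g_0\in G_y$ be its representative in $N_G(T)$. Write $\phi$ both for $\tilde y\psi$ and for $\operatorname{int}(g_0)\circ\psi$. Define cocharacters $\mu_i$ and subsystems $\Phi_i$ by
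\[
\mu_i(\alpha)=\langle\phi^i\alpha,\mu\rangle,\qquad\Phi_i=\{\alpha\in\Phi\mid\mu_j(\alpha)=0\text{ for }0\leq j<i\}.
\]
Thus $\Phi_1=\Phi_I$, and $\Phi_\infty=\bigcap\Phi_i$ is $\phi$-stable. Since $\tilde y\in W^J$, we have $\phi(\Phi_{i+1}^+)\subseteq\Phi_i^+$. Hence $0\leq\mu_i\leq m$ on $\Phi_i^+$.

For rational $t>m+1$, put $\lambda_t=\sum_{i\geq0}t^{-i}\mu_i$. This is a rational cocharacter, because the sequence $(\mu_i)$ is periodic. On any root, the first nonzero term of the series dominates the rest. So
\begin{equation}\label{eq-lambda}
\lambda_t>0\text{ on }\Phi^+\setminus\Phi_\infty,\qquad\lambda_t(\phi\alpha)=t\lambda_t(\alpha)\text{ for }\alpha\in\Phi_I.
\end{equation}
Let $\lambda$ be a positive multiple of $\lambda_p$ which is a cocharacter. Its centralizer $L_\infty$ has root system $\Phi_\infty$, and all $\mu_i$ factor through the connected center $T'$ of $L_\infty$. Let $R$ be the unipotent group with roots $\Phi^+\setminus\Phi_\infty$, and put $R_L=R\cap L$.

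\subsection{Cell data}

\begin{definition}
A \emph{cell datum} $(H,V,c)$ consists of the following.
\begin{enumerate}
\item A subgroup $H\subseteq R_L$ which is $L_\infty$-conjugate to a product of root groups.
\item An affine space $V$ with an action of $T'\ltimes H$, having $T'$-homogeneous coordinates $v_\gamma$ whose weights $\gamma$ are restrictions of roots of $R$. Weights may repeat, and $H$ need not act linearly.
\item A $T'$-equivariant cocycle $c\colon H\times V\to\phi(H)$.
\end{enumerate}
Its \emph{twisted quotient} is $\cQ=[H\backslash(V\times\phi(H))]$, for the action
\[
h\cdot(v,h')=(hv,\ c(h,v)\,h'\,\phi(h)^{-1}).
\]
\end{definition}

Let $h_\alpha$ be root coordinates on $H$, of $T'$-weight $\alpha$. We give $\phi(H)$ the coordinates, of weights $\phi\alpha$, in which $\phi$ is the $p$-th power map. The coordinates $c_\alpha(h,v)$ of $c$ are then homogeneous of weight $\phi\alpha$, and vanish at $h=1$.

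\begin{lemma}\label{lem-finite}
The map $V=V\times1\to\cQ$ is finite, flat and surjective. The terms of its \v Cech nerve are
\[
V_n=\{(h_1,\dots,h_n,v)\in H^n\times V\mid h_{i,\alpha}^p=c_\alpha(h_i,v)\text{ for all }i,\alpha\}.
\]
The $k[V]$-module $k[V_n]$ is free on the monomials in the $h_{i,\alpha}$ with exponents $<p$. The cocharacter $\lambda$ gives a positive grading on the cosimplicial ring $k[V_\bullet]$.
\end{lemma}

\begin{proof}
The base change of $V\to\cQ$ to $V\times\phi(H)$ is defined by $\phi(h)=c(h,v)h'$. These equations have the form $h_\alpha^p=f_\alpha(h,v,h')$, with $f_\alpha$ homogeneous of weight $\phi\alpha$. Choose $m+1<t<p$. All variables have positive $\lambda_t$-weight. So the weight in $h$ of any monomial of $f_\alpha$ is at most $\lambda_t(\phi\alpha)<p\lambda_t(\alpha)$. The equations thus have the pairwise coprime leading terms $h_\alpha^p$, which gives freeness. They are homogeneous for $\lambda$ by \eqref{eq-lambda}.
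\end{proof}

\subsection{Vanishing in low degrees}
We need a standard formula. Let $A$ be a positively graded $k$-algebra of finite type, with $A_0=k$. Then
\begin{equation}\label{eq-cone}
H^j_c(\operatorname{Spec}A)=\bigl(H^j_\fm(A)_0\bigr)^{\Fr=1},
\end{equation}
functorially for finite graded maps. To see this, compactify by $\operatorname{Proj}A[X]$ with $\deg X=1$, and let $\mathcal I$ be the ideal sheaf of $X=0$. The Artin--Schreier sequence identifies the left side with $H^j(\mathcal I)^{\Fr=1}$. We have $H^j(\mathcal I)=\bigoplus_{a\geq0}H^j_\fm(A)_a$, and Frobenius is nilpotent on the part with $a>0$.

\begin{proposition}\label{prop-vanishing}
If $\dim V>0$, then $H^j_c(\cQ)=0$ for $j\leq n_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: shrinking $H$.} Let $i$ be maximal such that $\mu_0,\dots,\mu_{i-1}$ act trivially on $V$. It is finite because $\dim V>0$. Let $H'\subseteq H$ be the centralizer of $\mu_0,\dots,\mu_i$.

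Suppose that a $k$-point $(h,v)$ satisfies $\phi(h)=c(h,v)$. If $j<i$ and $\mu_j$ fixes $h$, then $\mu_j$ fixes $c(h,v)=\phi(h)$, so $\mu_{j+1}$ fixes $h$. As $\mu_0$ centralizes $H$, we conclude that $h\in H'$. Equivariance also gives $c(H'\times V)\subseteq\phi(H')$. So replacing $H$ by $H'$ does not change $(V_\bullet)_{\rm red}$, and we assume $H=H'$.

Put $\chi=\mu_i$, $\xi_t=t^i\lambda_t$, $\xi=\xi_p$ and $\varepsilon=m/(p-1)<1$. On $\Phi_i$ we have $|\xi-\chi|\leq\varepsilon$, and $\xi_t\to\chi$ as $t\to\infty$. For weights $\alpha$ of $H$ and $\gamma$ of $V$, it follows that
\begin{equation}\label{eq-bounds}
\begin{gathered}
\chi(\alpha)=0,\qquad0\leq\chi(\phi\alpha)\leq m,\qquad\chi(\gamma)\geq0,\\
\xi(\alpha)\leq\varepsilon,\qquad p\,\xi(\alpha)\leq\chi(\phi\alpha)+\varepsilon,\qquad\xi(\gamma)\geq(1-\varepsilon)\chi(\gamma).
\end{gathered}
\end{equation}
Moreover, $\chi(\gamma)>0$ for at least one $\gamma$.

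\emph{Step 2: a complex of local cohomology groups.} Let $e=\dim V$. Each $V_n$ is Cohen--Macaulay of dimension $e$. Let $C^n$ be the part of $H^e_\fm(k[V_n])$ of degree zero for $\xi$. It has a finite basis of monomials
\[
h^bv^{-a},\qquad0\leq b_{j,\alpha}<p,\quad a_\gamma\geq1,\quad\xi(b)=\xi(a).
\]
Here we identify a multi-index with the $T'$-weight of its monomial. Taking Frobenius invariants is exact on finite-dimensional $k$-vector spaces. So \eqref{eq-cone} gives
\[
H^{e+n}_c(\cQ)=H^n(C^\bullet)^{\Fr=1}.
\]
Fix $n\geq0$ with $e+n\leq n_0$. We will show that $\Fr=0$ on $H^n(C^\bullet)$.

\emph{Step 3: monomials killed by Frobenius.} Call $h^bv^{-a}$ \emph{negligible} if $\chi(\phi b)\geq p\chi(a)$. The equations of $V_n$ give
\[
\Fr(h^bv^{-a})=v^{-pa}\prod_{j,\alpha}c_\alpha(h_j,v)^{b_{j,\alpha}}.
\]
Since $\chi$ is zero on $H$, every monomial $h^{b'}v^{a'}$ of the product satisfies $\chi(a')=\chi(\phi b)$. In the negligible case, this forces $a'_\gamma\geq pa_\gamma$ for some $\gamma$. Thus Frobenius kills negligible monomials. It remains to represent every class in $H^n(C^\bullet)$ by a combination of them.

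\emph{Step 4: degeneration.} Choose rational numbers $t>p$ and $\eta>0$, and define new weights
\[
\nu(v_\gamma)=\xi_t(\gamma),\qquad\nu(h_\alpha)=\tfrac1p\,\xi_t(\phi\alpha)+\eta=\tfrac tp\,\xi_t(\alpha)+\eta.
\]
Note that $\frac tp\xi_t(\alpha)>\xi_t(\alpha)$. If $\eta$ is small enough in terms of $t$, then $T'$-homogeneity has three consequences.
\begin{enumerate}
\item Each monomial of $c_\alpha(h,v)$ involves $h$, so it has $\nu>p\nu(h_\alpha)$.
\item Each monomial of $(hv)_\gamma-v_\gamma$ involves $h$, so it has $\nu>\nu(v_\gamma)$.
\item Each monomial of $(h_2h_1^{-1})_\alpha-h_{2,\alpha}+h_{1,\alpha}$ has degree at least two, so it has $\nu>\nu(h_\alpha)$.
\end{enumerate}
Rescaling the coordinates according to $\nu$ therefore yields a simplicial scheme over $\Aff^1$. Its fiber at $1$ is $V_\bullet$. Its fiber at $0$ is the nerve of the trivial action of $\alpha_p^{\dim H}$ on $V$.

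By the proof of Lemma \ref{lem-finite}, its terms are free over $\Aff^1\times V$ on the same monomials. Their local cohomology along the line of vertices is thus a $\nu$-graded complex of free $k[\Aff^1]$-modules. It follows that the differential of $C^\bullet$ does not decrease $\nu$, and that
\begin{equation}\label{eq-gr}
H^n(\operatorname{gr}_\nu C^\bullet)=\bigl(H^n(\alpha_p^{\dim H},k)\otimes H^e_\fm(k[V])\bigr)_{\xi=0}.
\end{equation}

Take $t$ so large, and $\eta$ so small, that on the finite basis of $C^n$ we have
\[
\bigl|\nu(h^bv^{-a})-\bigl(\tfrac1p\chi(\phi b)-\chi(a)\bigr)\bigr|<\tfrac1{2p}.
\]
Let $C_1^\bullet\subseteq C^\bullet$ be the subcomplex spanned by the monomials with $\nu>-1/2p$. Then $C_1^n$ is the span of the negligible monomials. We want $H^n(C^\bullet/C_1^\bullet)=0$. For this it suffices that every multidegree $(b,a)$ occurring in \eqref{eq-gr} be negligible.

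\emph{Step 5: the estimate.} As $p$ is odd, $H^*(\alpha_p,k)$ is the tensor product of an exterior algebra and a polynomial algebra, each on one generator \cite[I.4]{Ja}. The generators have cohomological degrees $1$ and $2$, and polynomial degrees $1$ and $p$. So a weight $b$ occurring in \eqref{eq-gr} has the form
\[
b=p(\alpha_1+\dots+\alpha_{n'})+\beta_1+\dots+\beta_{n''},\qquad2n'+n''=n,
\]
where the $\alpha_j$ and $\beta_j$ are weights of $H$. Put $\kappa=\sum_j\chi(\phi\alpha_j)\leq mn'$.

Suppose that $(b,a)$ is not negligible. Then $p\kappa\leq\chi(\phi b)<p\chi(a)$, so $\chi(a)\geq\kappa+1$. By \eqref{eq-bounds},
\[
(1-\varepsilon)(\kappa+1)\leq\xi(a)=\xi(b)\leq\kappa+(n'+n'')\varepsilon.
\]
Hence $1\leq(\kappa+1+n'+n'')\varepsilon\leq m(n+1)\varepsilon$. This says that $p-1\leq m^2(n+1)\leq m^2n_0$, which contradicts the definition of $n_0$.
\end{proof}

\section{Singularities of strata}\label{sec-sing}

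\subsection{Transversal slices}\label{ssec-slices}
Keep the notation of \S\ref{sec-twisted}. Let $U_Q^+$ be the unipotent radical opposite to $U_Q$, and put
\[
R'=R\cap g_0U_Qg_0^{-1},\qquad N=R\cap g_0U_Q^+g_0^{-1}.
\]
We have $\Phi_\infty\subseteq\tilde y\Phi_J$ and $\tilde y\in W^J$. Hence $R=N\cdot\phi(R_L)\cdot R'$ as a product of varieties, and $\dim N=d-\ell(y)$.

Let $R_L$ act on $\Omega=R/R'$ by $h\cdot\omega=h\omega\phi(h)^{-1}$, and set $\cN=[R_L\backslash\Omega]$. Identify $N$ with $R/\phi(R_L)R'$, and $\Omega$ with $N\times\phi(R_L)$. Then $\cN$ is the twisted quotient of a cell datum $(R_L,N,c)$. In particular, $N\to\cN$ is finite and flat. Let $N_\bullet$ be its nerve. The map $r\mapsto rg_0$ induces a morphism $\cN\to\cX$.

\begin{lemma}\label{lem-slice}
The morphism $\cN\to\cX$ is smooth and factors through $\cX_{\succcurlyeq y}$. The preimage of $\cX_y$ in each $N_n$ is a single point.
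\end{lemma}

\begin{proof}
Since $d\psi=0$, the Lie algebra of $E$ contains $\operatorname{Lie}P\times0$. Also $\operatorname{Lie}P+\operatorname{Lie}R=\operatorname{Lie}G$. So $R\to\cX$ is smooth, and therefore so is $\cN\to\cX$.

By \eqref{eq-lambda}, the cocharacters $g_0^{-1}\lambda g_0$ and $\psi\circ\lambda$ differ by a central cocharacter of $M$. Thus $(\lambda,g_0^{-1}\lambda g_0)$ normalizes $E$. Being connected, it preserves each of the finitely many $E$-orbits. It acts on $Rg_0$ through conjugation by $\lambda$ on $R$, which contracts $R$ to $1$. This gives the factorization.

Finally, $N\to\cX$ is flat, so the preimage of $\cX_y$ in $N$ has dimension zero. It is $\lambda$-stable, hence equal to $\{1\}$. The assertion for $N_n$ follows, as $N_n\to N$ is finite and graded.
\end{proof}

For $\cK\in D^b_c(\cX,\FF_p)$, define
\[
\Theta_y(\cK)=R\Gamma_c(\cN,\cK).
\]
This depends only on $\cK|_{\cX_{\succcurlyeq y}}$. If that restriction is supported on $\cX_y$, then $\Theta_y(\cK)$ is the stalk of $\cK$ at $g_0$.

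\begin{lemma}\label{lem-test}
We have $\delta_y(\cK)\leq\ell(y)+\inf\Theta_y(\cK)$. Equality holds if the lowest nonzero perverse cohomology sheaf of $\cK|_{\cX_{\succcurlyeq y}}$ has a nonzero subobject supported on $\cX_y$. Consequently, for all $x\in\IW$,
\begin{equation}\label{eq-test}
\delta_x(\cK)=\min_{y\succcurlyeq x}\bigl(\ell(y)+\inf\Theta_y(\cK)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\delta_y(\cK)$. Each $N_n$ is an affine complete intersection of dimension $d-\ell(y)$. By (P5), applied to $N_n\to G$, the pullback of $\cK$ to $N_n$ lies in $\pD^{\geq\delta-\ell(y)}$. The inequality now follows from (P1).

Let $\cP$ be a subobject as in the statement. The cone of $\cP[-\delta]\to\cK$ lies in $\pD^{\geq\delta}$ on $\cX_{\succcurlyeq y}$. So $H^{\delta-\ell(y)}\Theta_y(\cP[-\delta])$ injects into $H^{\delta-\ell(y)}\Theta_y(\cK)$. The source is nonzero, since $\cP$ is a nonzero local system on $\cX_y$ placed in degree $-\ell(y)$.

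For \eqref{eq-test}, note that $\delta_x\leq\delta_y$ whenever $y\succcurlyeq x$. Equality in \eqref{eq-test} is attained by any $y$ that is maximal in the support of the lowest perverse cohomology sheaf on $\cX_{\succcurlyeq x}$.
\end{proof}

\subsection{Flag strata over a slice}\label{ssec-flagvan}

\begin{proposition}\label{prop-key}
If $y(w)\neq y$, then $H^j\Theta_y(\cK_w)=0$ for $j\leq n_0$.
\end{proposition}

\begin{proof}
Choose a reduced word $w=s_1\cdots s_r$. Let $Y$ be the smooth projective variety of galleries $\mathbf b=(b_0,\dots,b_r)$, with $b_0\in P/B$ and $\pos(b_{i-1},b_i)\leq s_i$. Put
\begin{align*}
\widetilde F&=\{(g,\mathbf b)\in G\times Y\mid b_r=g\psi(b_0)\},\\
\widetilde\Omega&=\{(\omega,\mathbf b)\in\Omega\times Y\mid b_r=\omega g_0\psi(b_0)\}.
\end{align*}
Then $\widetilde F\to\overline F_w$ is the Bott--Samelson resolution, and $[R_L\backslash\widetilde\Omega]=\cN\times_\cX[E\backslash\widetilde F]$. So $\widetilde\Omega$ is smooth, and Proposition \ref{prop-acyclic} gives
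\[
\Theta_y(\cK_w)=R\Gamma_c([R_L\backslash\widetilde\Omega]).
\]
The cocharacter $\lambda$ acts on $\Omega$ and on $Y$. It preserves $\widetilde\Omega$, because $g_0^{-1}\lambda g_0$ and $\psi\circ\lambda$ act in the same way on $Q/B$.

Decompose $Y$ into the attracting sets of the components of its fixed locus \cite{BB}. These sets are $R_L$-stable, and their retractions onto the fixed locus are $R_L$-invariant. For a fixed gallery $\mathbf o=(o_0,\dots,o_r)$, let $\widetilde\Omega_{\mathbf o}\subseteq\widetilde\Omega$ be the locus where $\mathbf b$ is attracted to $\mathbf o$. By \S\ref{ssec-stacks}, it suffices to prove the vanishing for each $[R_L\backslash\widetilde\Omega_{\mathbf o}]$. We may assume that this stack is nonempty. Then $o_r=g_0\psi(o_0)$, and $\widetilde\Omega_{\mathbf o}$ is the attracting set of the point $(1,\mathbf o)$.

We attach a cell datum to $\mathbf o$. The attracting set of $o_0$ in $P/B$ is the orbit $R_Lo_0$. Let $H\subseteq R_L$ be the stabilizer of $o_0$. It has the required form, since $o_0$ is an $L_\infty$-translate of a $T$-fixed point.

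Let $V$ be the attracting set of $\mathbf o$ in the smooth variety of galleries starting at $o_0$. It is $T'$-equivariantly isomorphic to the part of the tangent space where $\lambda>0$. That variety is an iterated $\PP^1$-bundle, and the tangent line of each step is a subquotient of $\operatorname{Lie}G$. Hence the weights of $V$ are restrictions of roots of $R$.

The attracting set of $o_r$ in $G/B$ is $Ro_r$, and the stabilizer of $o_r$ in $R$ is $\phi(H)R'$. So $\Omega\to Ro_r$ is a right $\phi(H)$-torsor. It has a $T'$-equivariant section, given by the complementary root groups for a maximal torus of $L_\infty$ fixing $o_r$. The section yields a cocycle $c$ and an identification
\[
\{(\omega,\mathbf b)\in\widetilde\Omega_{\mathbf o}\mid b_0=o_0\}=V\times_{Ro_r}\Omega\simeq V\times\phi(H).
\]
Thus $[R_L\backslash\widetilde\Omega_{\mathbf o}]$ is the twisted quotient of $(H,V,c)$. If $\dim V>0$, Proposition \ref{prop-vanishing} applies.

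Suppose that $\dim V=0$. Then $\dim\widetilde\Omega_{\mathbf o}=\dim R_L$. As $\widetilde\Omega$ is smooth, the repelling set of the fixed component through $(1,\mathbf o)$ has codimension $\dim R_L$. It lies over $1\in\Omega$, because $\lambda$ contracts $\Omega$. So the fiber of $\widetilde F$ over $g_0$ has dimension at least
\[
\dim\widetilde\Omega-\dim R_L=\dim\widetilde F-\dim G+\dim N=\dim\widetilde F-\dim G_y.
\]
The preimage of $G_y$ is then dense in $\widetilde F$. This means that $y(w)=y$, contrary to our assumption.
\end{proof}

\subsection{Normalizations}

\begin{theorem}[cf.\ Theorem A]\label{thm-A}
Let $w\in W$ and $y=y(w)$. Let $\mathcal U\subseteq\cX$ be the open union of the strata $\cX_x$ with $\ell(x)\geq\ell(y)-n_0$.
\begin{enumerate}
\item On $\mathcal U$, the complex $\cK_w[\ell(y)]$ is the intermediate extension of its restriction to $\cX_y$.
\item For any scheme smooth over $\mathcal U$, the normalization of the preimage of $\overline\cX_y$ is $F$-nilpotent.
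\end{enumerate}
\end{theorem}

\begin{proof}
The case $n_0=0$ is trivial, so assume $n_0\geq1$. We have $\inf\Theta_y(\cK_w)=0$. For every other stratum $\cX_x\subseteq\mathcal U$, Proposition \ref{prop-key} gives
\begin{equation}\label{eq-strict}
\ell(x)+\inf\Theta_x(\cK_w)>\ell(y).
\end{equation}
By \eqref{eq-test}, $\cK_w[\ell(y)]$ lies in $\pD^{\geq0}$ on $\mathcal U$. Since $\cK_w$ is a sheaf supported on $\overline\cX_y$, this complex is perverse and has no nonzero quotient supported on the boundary. It therefore surjects onto the intermediate extension. If the kernel were nonzero, Lemma \ref{lem-test} would contradict \eqref{eq-strict} at a maximal stratum of its support. This proves (1).

For (2), take $w=uy$, where $u$ is the longest element of $W_{I_y}$. By Proposition \ref{prop-image}, the fibers of $\overline F_w$ over $G_y$ are connected. The Stein factorization of $\overline F_w\to\overline G_y$ is thus finite and generically radicial over the normalization of $\overline G_y$, hence universally homeomorphic to it. So $\cK_w$ is the direct image of the constant sheaf on the normalization. Finite direct images are $t$-exact and conservative, and normalization commutes with smooth base change. Now (2) follows from (1), (P2) and (P4).
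\end{proof}

\subsection{The depth formula}

\begin{theorem}[cf.\ Theorem B]\label{thm-B}
Let $\cZ=\bigcup_{y\in\Lambda}\cX_y$ be closed, and assume $\ell(y)\leq n_0$ for all $y\in\Lambda$. Then, for $x\in\Lambda$,
\[
\delta_x(\FF_\cZ)=\min\bigl\{\ell(y)+j\ \big|\ H^j(\Sigma_y,\Sigma_{y,K};\FF_p)\neq0\bigr\},
\]
where $y\succcurlyeq x$ runs through $\Lambda$ and $K$ through the stable subsets of $I_y$.
\end{theorem}

\begin{proof}
If $n_0=0$, then $\Lambda=\{1\}$ and both sides are zero. Assume $n_0\geq1$, and fix $y\in\Lambda$.

Restrict the resolution of Proposition \ref{prop-resolution} to $\cX_{\succcurlyeq y}$. Only chains in $\Sigma_y$ survive, and those with $y(v_0)=y$ form a subcomplex. By Proposition \ref{prop-key}, $\Theta_y$ of the quotient lies in degrees $>n_0$. By Proposition \ref{prop-image}, $\Theta_y$ of the subcomplex is the complex $C_y^\bullet$ with terms
\[
C_y^n=\bigoplus_{\substack{v_0<\dots<v_n\text{ in }\Sigma_y\\y(v_0)=y}}M_{K(v_0)},\qquad M_K=\operatorname{Fun}(\Gamma_y/\Gamma_{y,K},\FF_p).
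\]
Thus $H^j\Theta_y(\FF_\cZ)=H^j(C_y^\bullet)$ for $j\leq n_0$.

The Borel subgroup $\Gamma_{y,\emptyset}$ has exactly one fixed point on $\Gamma_y/\Gamma_{y,K}$. So an equivariant map $\Gamma_y/\Gamma_{y,K}\to\Gamma_y/\Gamma_{y,K'}$ exists only when $K\subseteq K'$, and it is then the projection. Hence $K(v)$ is monotone on $\{v\mid y(v)=y\}$, and the restriction maps in $C_y^\bullet$ are the natural inclusions between subspaces of $M_\emptyset$.

These subspaces have a common adapted basis, which we recall. View $\Gamma_y/\Gamma_{y,\emptyset}$ as the set of chambers of a building. For a chamber $c$, let $K_c$ be the largest stable subset such that $c$ is the element of its $K_c$-residue closest to the base chamber. Let $f_c$ be the characteristic function of that residue. By triangularity, the $f_c$ form a basis of $M_\emptyset$. Those with $K_c\supseteq K$ lie in $M_K$, and there is one for each $K$-residue, so they form a basis of $M_K$. Every stable subset occurs as some $K_c$.

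In this basis, $C_y^\bullet$ becomes a direct sum indexed by the chambers. The summand for $c$ has a basis consisting of the chains with $y(v_0)=y$ and $K(v_0)\subseteq K_c$. These are exactly the chains of $\Sigma_y$ not contained in $\Sigma_{y,K_c}$. Therefore
\[
H^j\Theta_y(\FF_\cZ)\simeq\bigoplus_cH^j(\Sigma_y,\Sigma_{y,K_c};\FF_p)\qquad(j\leq n_0).
\]
If $y$ is maximal in $\Lambda$, both sides are nonzero for $j=0$. So the minimum in the theorem and the minimum in \eqref{eq-test} are both at most $n_0$, and involve only degrees $j\leq n_0$. They are therefore equal.
\end{proof}

For Shimura varieties we have $n_0=p-2$. Theorem A follows from Theorem \ref{thm-A}, and Theorem B follows from Theorem \ref{thm-B} and \eqref{eq-depth}.

\section{Symplectic and unitary groups}\label{sec-groups}

\subsection{A closure of \texorpdfstring{$F$}{F}-depth one}\label{sec-symplectic}
Let $S$ be the Hilbert--Siegel variety of genus two for a totally real field of degree $n$, at an inert prime $p\geq n+2$. Then $W=\prod_{i=1}^n\langle s_i,a_i\rangle$ and $I=J=\{s_1,\dots,s_n\}$, and $\psi$ permutes the $s_i$ cyclically.

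Take $Z=\overline S_w$ with $w=a_1\cdots a_n$. Every $v\leq w$ lies in $\IW$, so $\Lambda$ is the Bruhat interval $[1,w]$. We have $I_1=I$, and $I_v=\emptyset$ for $1\neq v\leq w$. A move preserves the part of the support outside $I$, and its result has support meeting $I$. It follows that
\[
\Sigma_1=W_I\cup[1,w],\qquad\Sigma_{1,\emptyset}=\Sigma_1\setminus\{1\}.
\]
The first complex is a cone and the second is disconnected. So $H^1(\Sigma_1,\Sigma_{1,\emptyset};\FF_p)\neq0$.

Thus $Z$ has dimension $n$, but its $F$-depth is one at the points of the zero-dimensional stratum. Near such a point, $Z$ has codimension $2n$ and cannot be cut out set-theoretically by fewer than $3n-1$ equations.

\subsection{Cones over Deligne--Lusztig varieties}\label{sec-unitary}
Assume $I=J$, so that $P=Q$ and $\psi$ is an endomorphism of $L$. Let $N$ be the unipotent radical of the parabolic opposite to $P$. The map $N\to\cX$ is smooth, as in Lemma \ref{lem-slice}. It is surjective, since its open image contains the unique closed point.

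\begin{lemma}\label{lem-cone}
Let $\alpha\in\Delta\setminus I$, $u\in W_I$ and $y=y(s_\alpha u)$. Then $N\cap\overline G_y$ is the union of the lines $lU_\alpha l^{-1}$, for $l\in L$ with $l^{-1}\psi(l)B\in X_u$.
\end{lemma}

\begin{proof}
We have $\overline G_y=\pi(\overline F_{s_\alpha u})$. For $g\in N$, the point $(g,lB)$ lies in $\overline F_{s_\alpha u}$ exactly when $(l^{-1}gl)\cdot l^{-1}\psi(l)B\in X_{s_\alpha u}$. Now $X_{s_\alpha u}=U_\alpha X_u\cup\dot s_\alpha X_u$. Its intersection with the open subset $N\times P/B$ of $G/B$ is $U_\alpha\times X_u$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In signature $(a,b)$ we may ignore the center, by \cite[\S3]{KLR}. So we take $L=\GL_a\times\GL_b$ and $N=\operatorname{Hom}(k^b,k^a)$. A point $lB$ is a pair of flags $(b_1,b_2)$. The line $lU_\alpha l^{-1}$ consists of the maps which kill the hyperplane of $b_2$ and land in the line of $b_1$. Normality and Cohen--Macaulayness are local in the smooth topology, so we may check them on $N$.

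(1) Here $I=J$ and $\psi(b_1,b_2)=(b_2^{(p)},b_1^{(p)})$. Let $u$ be the longest element of the first factor of $W_I$. The condition of Lemma \ref{lem-cone} reads $b_2=b_1^{(p)}$. So $N\cap\overline G_y$ is the cone of Proposition \ref{prop-example}. The element $y$ is computed by Lemma \ref{lem-moves}, independently of $p$.

(2) Here $I=J$, and $\psi$ is a unitary Frobenius on each factor of $L$. Take $u=(s,s')$, where $s'$ is the reflection of $\GL_2$. Choose the simple reflection $s$ of $\GL_3$ so that the condition says that the plane of $b_1$ is the Hermitian orthogonal of its line. Then $N\cap\overline G_y$ is the cone over the Segre embedding of $C\times\PP^1$, where $C$ is the Hermitian plane curve of degree $p+1$. Smooth plane curves are projectively normal. So the coordinate ring $A$ of this cone is normal, and is the section ring of $\cO(1,1)$.

Bhatt \cite{Bh} proved the following. If a polarized projective variety $Y$ has nonzero rigid cohomology of slope $<1$ in some degree $0<i<\dim Y$, then its completed section ring has no finite Cohen--Macaulay extension. This applies to $C\times\PP^1$ with $i=1$, because $C$ has positive genus.

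At a point of the zero-dimensional stratum, the completed local ring of $\overline S_y$ becomes isomorphic to $\widehat A$ after adjoining power series variables to both. So a finite Cohen--Macaulay cover of $\overline S_y$ would give a finite Cohen--Macaulay extension of some $\widehat A[[t_1,\dots,t_r]]$. Dividing by the regular sequence $t_1,\dots,t_r$ would give one of $\widehat A$, which is impossible.
\end{proof}

\end{document}
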